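\documentclass[reqno]{amsart}

\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand\R{\mathbb R}
\newcommand\X{\mathfrak X}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{int}

\begin{document}

\title{Smooth perfectness with two generic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every manifold of dimension at least two, Haller, Rybicki and Teichmann constructed four vector fields $X_i$ such that each compactly supported diffeomorphism $g$ near the identity is a product of commutators $[g_i,\exp(X_i)]$, with $g_i$ depending smoothly on $g$. We show that two generic small vector fields already have this property, on any manifold of positive dimension, compact or not. More precisely, any two $C^2$-small vector fields with isolated zeros acquire it after an arbitrarily small conjugation of one of them. One generic vector field is not enough, and $C^2$-smallness cannot be replaced by $C^0$-smallness.
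\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{S:intro}

Throughout, $M$ is a second countable smooth manifold without boundary, of dimension $n\geq1$. Its group of compactly supported diffeomorphisms, $\Diff^\infty_c(M)$, carries the smooth structure of \cite[Section~43]{KM97}. Thus a smooth curve is a smooth isotopy which, locally in time, is supported in a compact set. A map is smooth if it preserves smooth curves, and a set is $c^\infty$-open if its preimages under smooth curves are open. The spaces $\X(M)$ of all vector fields and $\Diff^\infty(M)$ of all diffeomorphisms carry the strong Whitney $C^\infty$-topology, unless another topology is named.

Write $[g,h]=ghg^{-1}h^{-1}$, and let $\exp(X)$ be the time one map of $X$. Complete vector fields $X_1,\dotsc,X_N$ determine a smooth map
\begin{equation}\label{E:K}
\begin{gathered}
K\colon\Diff^\infty_c(M)^N\to\Diff^\infty_c(M),\\
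K(g_1,\dotsc,g_N):=[g_1,\exp(X_1)]\cdots[g_N,\exp(X_N)].
\end{gathered}
\end{equation}
By a \emph{smooth local right inverse at the identity} we mean a smooth map $\sigma$, defined on a $c^\infty$-open neighborhood of $\id$, with $K(\sigma(g))=g$ and $\sigma(\id)=(\id,\dotsc,\id)$.

For $n\geq2$, Haller, Rybicki and Teichmann \cite{HRT} constructed vector fields for which such a $\sigma$ exists. Their main theorem uses $N=4$ vector fields, three on certain manifolds, and these can be made $C^0$-small. With $N=6(n+1)$ they can be made $C^\infty$-small. We prove that $N=2$ suffices in all dimensions, and that the vector fields need no special construction.

\begin{theorem}\label{T:main}
Let $M$ be a smooth manifold of dimension $n\geq1$. There is a neighborhood $\mathcal N$ of zero in $\X(M)$, open in the strong $C^2$-topology and consisting of complete vector fields, and there is an open and dense subset $\mathcal G\subseteq\mathcal N\times\mathcal N$, with the following property. For every $(X_1,X_2)\in\mathcal G$ the map
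$$
K(g_1,g_2)=[g_1,\exp(X_1)]\,[g_2,\exp(X_2)]
$$
has a smooth local right inverse at the identity.
\end{theorem}

Since $\mathcal G$ accumulates at zero, this contains both results of \cite{HRT} just quoted. One may even prescribe the first vector field, and the second up to conjugacy.

\begin{theorem}\label{T:conj}
The sets $\mathcal N$ and $\mathcal G$ can be chosen so that the following holds. If $X_1,X_2\in\mathcal N$ have only isolated zeros, then every neighborhood of the identity in $\Diff^\infty(M)$ contains an $h$ with $(X_1,h_*X_2)\in\mathcal G$.
\end{theorem}

The case $X_1=X_2$ is allowed. Hence, for any $X\in\mathcal N$ with isolated zeros, every $g$ near the identity is a product of four conjugates of $\exp(\pm X)$, with conjugators depending smoothly on $g$. The proofs also apply to diffeomorphisms which do not lie on flows, see Propositions~\ref{P:crit} and~\ref{P:dense}.

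The number two in Theorem~\ref{T:main} is optimal on every manifold. Indeed, if $\sigma$ exists, then the derivative of $K$ at the identity,
\begin{equation}\label{E:DK}
(Y_1,\dotsc,Y_N)\mapsto\sum_i\bigl(Y_i-\exp(X_i)_*Y_i\bigr),
\end{equation}
is onto. If $N=1$ and $X_1(x)=0$, then \eqref{E:DK} induces an endomorphism of the finite dimensional space of $1$-jets at $x$. This endomorphism kills the jet of an Euler field centered at $x$, so it is not onto. The vector fields having a nondegenerate zero form an open set which accumulates at zero, so the theorem fails for $N=1$.

Some smallness assumption on derivatives is needed too, however many commutators are used.

\begin{theorem}\label{T:no}
Let $n\geq2$ and $N\geq1$. Every strong $C^0$-neighborhood of zero in $\X(M)^N$ contains a nonempty $C^1$-open set of tuples of complete vector fields for which \eqref{E:K} has no smooth local right inverse at the identity.
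\end{theorem}

We leave open whether $\mathcal N$ can always be taken $C^1$-open.

Perfectness of the identity component of $\Diff^\infty_c(M)$ goes back to Herman \cite{H73}, Thurston \cite{T74}, Mather \cite{M74} and Epstein \cite{E84}. Smooth dependence of the factors was studied in \cite{HT03,HRT}; see \cite{Mann} for an exposition of the method. These papers start from Herman's theorem on Diophantine rotations, which is why their vector fields are special. The bounds of \cite{HRT} are the best published ones known to us. On the real line, Eynard-Bontemps and Militon \cite{EM} write diffeomorphisms near the identity as products of five small commutators. Edtmair \cite{Ed} proved smooth perfectness for Hamiltonian diffeomorphism groups. On the infinitesimal level, Zeng \cite{Z} showed that every vector field on a closed manifold is a single bracket.

We do not use Herman's theorem. In its place we use expansion in the group generated by $\exp(X_1)$ and $\exp(X_2)$, together with the Nash--Moser theorem \cite{Ham}. Several ingredients have well known antecedents. That expansion damps high derivatives underlies Mather's proof and the theory of transfer operators \cite{Ru}; see \cite{DD} for random compositions of diffeomorphisms. Supports are moved by commutators as in \cite{BIP,HRT}. Producing elements ever closer to the identity is in the tradition of the Zassenhaus lemma, cf.\ Ghys \cite{Gh}, and random perturbation at successive scales is in the spirit of Kaloshin and Hunt \cite{KH}. We also use a discrete form of Bony's touching ball argument \cite{Bo}, and the known fact that minimality of expanding actions is stable \cite{BFMS}.

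In Sections~\ref{S:lin} and~\ref{S:nonlin} we give an open condition on a pair of diffeomorphisms, called regularity, which yields a smooth local right inverse. In Sections~\ref{S:marked} and~\ref{S:loops} we find words in two small diffeomorphisms which are extremely close to the identity at a given point, yet respond strongly to perturbations. In Section~\ref{S:dense} we deduce that regular pairs are dense, and prove Theorems~\ref{T:main} and~\ref{T:conj}. Section~\ref{S:no} contains the proof of Theorem~\ref{T:no}.

\section{The linear equation}\label{S:lin}

In this section and the next, $M$ is connected. Fix a chart $\R^n\subseteq M$. Let $B(x,t)$ denote an open Euclidean ball, and put $B_t:=B(0,t)$ and $V:=B_1$. We call a pair $f=(f_1,f_2)$ of diffeomorphisms \emph{regular} if the group $\Gamma$ which it generates has the following properties.
\begin{enumerate}
\item[(R1)] Every orbit of $\Gamma$ meets $V$.
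\item[(R2)] For every $x\in\bar V$ there is $\gamma\in\Gamma$ with $\gamma(x)\in V$ and $\|D\gamma(x)^{-1}\|<1/2$.
\item[(R3)] No nonzero continuous linear functional on $\X_c(M)$ is $\Gamma$-invariant.
\end{enumerate}
Put $f_{-i}:=f_i^{-1}$. The index $c$ will run through $\{\pm1,\pm2\}$. For a word $w$ in two generators and a pair $b$, we write $w_b$ for the resulting diffeomorphism. The initial segments of a word are the parts which act first.

Assume (R1) and (R2). We begin with an exhaustion of $M$. By compactness, some ball $B_R$ with $R<1$ meets every orbit. Choose $1=R_0>R_1>\dotsb>R$, let $c_1,c_2,\dotsc$ run periodically through the four indices, and set
$$
\Sigma_0:=\{\id\},\quad\Sigma_j:=\Sigma_{j-1}\cup f_{c_j}^{-1}\Sigma_{j-1},\quad
M_j:=\Sigma_j\bar B_{R_j},\quad V_j:=\Sigma_jB_R.
$$
The open sets $V_j$ increase to $M$. The sets $M_j$ are compact, with $M_0=\bar V$, $\bar V_j\subseteq\inn M_j$ and $M_j\subseteq\inn M_{j-1}\cup f_{c_j}^{-1}(\inn M_{j-1})$. Choose a smooth function $\chi_j$ supported in $\inn M_{j-1}$ which equals $1$ near $\bar V_{j-1}$ and near $M_j\setminus f_{c_j}^{-1}(\inn M_{j-1})$. Then the compact sets $A_j:=M_j\cap\supp(1-\chi_j)$ satisfy
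\begin{equation}\label{E:A}
f_{c_j}(A_j)\subseteq\inn M_{j-1},\qquad M_j\setminus A_j\subseteq\inn M_{j-1},\qquad A_j\cap V_{j-1}=\emptyset.
\end{equation}
The family $(A_j)$ is locally finite, so \eqref{E:A} holds for all pairs near $f$. Since \eqref{E:A} implies (R1), and (R2) is open by compactness, \emph{the conditions \textup{(R1)} and \textup{(R2)} together are open}.

We use the tame calculus of \cite[Part~II]{Ham}. A \emph{domain} is a compact submanifold $W$ of codimension zero, with smooth and possibly empty boundary. The vector fields supported in $W$ form a tame Fr\'echet space $\X_W$. The exponential map of a Riemannian metric gives a chart $Y\mapsto\Exp Y$ of $\Diff^\infty_c(M)$ at the identity. It preserves supports, and we take its image to be symmetric. It restricts to a chart of the group $\Diff_W$ of diffeomorphisms supported in $W$. Composition, inversion and push-forward are smooth tame maps.

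Below, $b$ ranges over a small neighborhood of $f$ among the pairs with $b_if_i^{-1}\in\Diff_{W'}$. The domain $W'$ may be as large as we like. We write $\|b\|_s$ for one plus the $C^s$-norm of this parameter.

\begin{lemma}\label{L:transfer}
Assume \textup{(R2)}. There are finitely many words $\gamma^\nu$ and functions $\rho_\nu\in C^\infty_c(\R^n)$, a continuous projection $\Pi$ of $\X_{\bar V}$ onto a finite dimensional subspace $E$, and a smooth tame family of linear maps $G_b\colon\X_{\bar V}\to\X_{\bar V}$, such that
\begin{equation}\label{E:par}
Z=\Pi G_bZ+\sum_\nu\bigl(1-(\gamma^\nu_b)_*\bigr)\rho_\nu(1-\Pi)G_bZ,\qquad Z\in\X_{\bar V}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho_\nu$ with sum $1$ on $\bar V$, and words such that $\gamma^\nu_f$ maps $\supp\rho_\nu$ into $V$, with $\|(D\gamma^\nu_f)^{-1}\|<1/2$ on $\supp\rho_\nu$. For $b$ near $f$ define an operator on $\X_{\bar V}$ by
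$$
T_bZ:=\sum_\nu(\gamma^\nu_b)_*(\rho_\nu Z).
$$
We use the norms $\|Z\|_s:=\|D^sZ\|_{L^2}$, with the Hilbert--Schmidt norm on tensors. On $\X_{\bar V}$ they are equivalent to the Sobolev norms.

The only term of $D^s(\gamma_*(\rho Z))(\gamma y)$ which contains $s$ derivatives of $Z$ is
$$
\rho(y)\,D\gamma(y)\,D^sZ(y)\bigl(D\gamma(y)^{-1}\,\cdot\,,\dotsc,D\gamma(y)^{-1}\,\cdot\,\bigr).
$$
Hence the chain rule and the interpolation inequalities give
$$
\|T_bZ\|_s\leq C2^{-s}\|Z\|_s+C_s\sum_{k<s}\|b\|_{s-k+1}\|Z\|_k,
$$
with $C$ independent of $s$. As $\|b\|_2$ is bounded, interpolation bounds the sum by a multiple of $\|Z\|_{s-1}+\|b\|_{s+1}\|Z\|_0$. Interpolating $\|Z\|_{s-1}$ as well, we find $s_0$ such that
$$
\|T_bZ\|_s\leq\tfrac14\|Z\|_s+C_s\|b\|_{s+1}\|Z\|_0,\qquad s\geq s_0.
$$

Restrict $b$ so that $\|b\|_{s_0+1}$ is bounded. Let $\Pi$ be the $\|\cdot\|_{s_0}$-orthogonal projection onto a finite dimensional subspace $E\subseteq\X_{\bar V}$. By Rellich's theorem, we can make $\|(1-\Pi)Z\|_0/\|Z\|_{s_0}$ uniformly as small as we wish by enlarging $E$. Thus we may assume that $S_b:=T_b(1-\Pi)$ satisfies
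$$
\|S_bZ\|_{s_0}\leq\tfrac12\|Z\|_{s_0},\qquad
\|S_bZ\|_s\leq\tfrac14\|Z\|_s+C_s\|b\|_{s+1}\|Z\|_{s_0}.
$$
Iteration gives $\|S_b^kZ\|_s\leq C_s2^{-k}(\|Z\|_s+\|b\|_{s+1}\|Z\|_{s_0})$. So $G_b:=\sum_{k\geq0}S_b^k$ is a continuous tame family of inverses of $1-S_b$. A tame family of inverses of a smooth tame family is smooth tame \cite[Theorem~II.3.1.1]{Ham}. Finally, \eqref{E:par} follows from $1-S_b=\Pi+(1-T_b)(1-\Pi)$.
\end{proof}

\begin{proposition}\label{P:lin}
Let $f$ be regular. There are a domain $W\supseteq\bar V$, compact sets $W_c\subseteq W\cap f_c^{-1}(\inn W)$, and smooth tame families of linear maps $L_{c,b}\colon\X_W\to\X_W$ with values supported in $W_c$, such that
$$
Z=\sum_c\bigl(1-(b_c)_*\bigr)L_{c,b}Z
$$
for all $Z\in\X_W$ and all $b$ near $f$. Moreover, the regular pairs form an open subset of $\Diff^\infty(M)^2$.
\end{proposition}

\begin{proof}
Put $D_b(Y_1,Y_2):=\sum_{i=1}^2(1-(b_i)_*)Y_i$. If $w_b=a_k\cdots a_1$, where each $a_j$ is one of the $b_c$, then
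\begin{equation}\label{E:tele}
Z-(w_b)_*Z=\sum_j\bigl(1-(a_j)_*\bigr)(a_{j-1}\cdots a_1)_*Z.
\end{equation}
This lies in the image of $D_b$, since $1-a_*^{-1}=-(1-a_*)a_*^{-1}$.

We first show that $D_f\colon\X_c(M)^2\to\X_c(M)$ is onto. Using (R1), split $Z$ by a locally finite partition of unity and push each piece into $V$ by a word. This gives a continuous linear map $\Theta\colon\X_c(M)\to\X_{\bar V}$. A linear functional $u$ which vanishes on the image of $D_f$ is invariant, and $u=u|_E\circ\Pi G_f\Theta$ by \eqref{E:par} and \eqref{E:tele}. It is therefore continuous, and vanishes by (R3). So $D_f$ is onto, and we can fix a linear map $P\colon E\to\X_c(M)^2$ with $D_fP=1$.

Take $J$ so large that $V_J$ contains the sets $\supp\rho_\nu$, their images under all initial segments of $\gamma^\nu_f$, the supports of the fields in $P(E)$, and the images of these supports under $f_1$ and $f_2$. Put $W_0:=M_1\cup\dots\cup M_J$. By \eqref{E:A}, every $x\in W_0$ is sent into $V$ by a word whose nonempty initial segments all send $x$ into $\inn W_0$. The same is then true for all $x$ in some domain $W$ with $W_0\subseteq\inn W$. These words and a finite partition of unity define, in the same way as $\Theta$, a smooth tame family $\Theta_b\colon\X_W\to\X_{\bar V}$.

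Call a family of linear maps into $\X_W$ \emph{exact} if it has the form $\sum_c(1-(b_c)_*)L_{c,b}$, where $L_{c,b}$ is smooth tame and its values are supported in a fixed compact subset of $W\cap f_c^{-1}(\inn W)$. Exactness is preserved by sums and by precomposition with smooth tame families. By \eqref{E:par}, \eqref{E:tele} and the choice of $W$, the families $1-\Theta_b$ on $\X_W$, $1-\Pi G_b$ on $\X_{\bar V}$, and $D_bP$ on $E$ are exact. Hence so is $1-\pi_b$, where $\pi_b:=\Pi G_b\Theta_b\colon\X_W\to E$.

The endomorphism $\Xi_b:=\pi_b(1-D_bP)$ of $E$ vanishes at $b=f$, so $1-\Xi_b$ is invertible for $b$ near $f$. The family $1-\Xi_b=D_bP+(1-\pi_b)(1-D_bP)$ is exact. Therefore
$$
1=(1-\pi_b)+(1-\Xi_b)(1-\Xi_b)^{-1}\pi_b
$$
is exact, which is the first assertion.

This identity involves only the restrictions of the $b_c$ to $W$. If $W'$ is large, any pair near $f$ can be cut off to lie in our parameter space without changing these restrictions. A functional invariant under such a pair thus vanishes on $V$, and by (R1) everywhere. So regularity is open.
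\end{proof}

\section{The nonlinear equation}\label{S:nonlin}

We use the Nash--Moser theorem in the following form \cite[Theorem~III.1.1.3]{Ham}. Let $\Phi$ be a smooth tame map between open subsets of tame Fr\'echet spaces, whose derivative has a smooth tame family of right inverses near a point $x_0$. Then $\Phi$ has a smooth local right inverse sending $\Phi(x_0)$ to $x_0$.

\begin{lemma}\label{L:NM}
Let $f$ be regular and let $W$ be as in Proposition~\ref{P:lin}. For $b$ near $f$ and $g\in\Diff_W$ near the identity, the equation
$$
g=[k_1,b_1]^{-1}[k_2,b_2]
$$
has a solution $k_1,k_2\in\Diff_W$ which depends smoothly on $(b,g)$ and equals $(\id,\id)$ at $(f,\id)$.
\end{lemma}

\begin{proof}
Choose functions $\psi_c$, compactly supported in $f_c^{-1}(\inn W)$ and equal to $1$ near $W_c$. For small $Y=(Y_c)\in(\X_W)^4$ put
$$
k_i:=\Exp\bigl(\psi_iY_i+(b_i^{-1})_*(\psi_{-i}Y_{-i})\bigr),\qquad i=1,2.
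$$
Then $k_i$ is supported in $W\cap b_i^{-1}(W)$, so $u_i:=[k_i,b_i]$ is supported in $W$. We obtain a smooth tame map $\Psi(b,Y):=u_1^{-1}u_2\in\Diff_W$. It suffices to find a smooth tame family of right inverses of $\partial_Y\Psi$, for then the Nash--Moser theorem applies to $(b,Y)\mapsto(b,\Psi(b,Y))$.

Put $\tilde b_i:=k_ib_ik_i^{-1}=u_ib_i$. If $k_i$ is replaced by $\exp(tU_i)k_i$, then to first order $\Psi$ becomes $u_1^{-1}\exp(tZ)u_2$, where
$$
Z=(1-(\tilde b_2)_*)U_2-(1-(\tilde b_1)_*)U_1.
$$
Given $Z\in\X_W$, put $Z_c:=L_{c,\tilde b}Z$. By Proposition~\ref{P:lin} this equation is solved by
$$
U_i=(-1)^i\bigl(Z_i-(\tilde b_i^{-1})_*Z_{-i}\bigr).
$$

It remains to realize $U_i$ by a variation of $Y$. The required variation of the argument of $\Exp$ is obtained from $U_i\circ k_i$ by inverting, pointwise, the derivative of the Riemannian exponential map. Its two summands are supported in $k_i^{-1}(W_i)$ and in $k_i^{-1}\tilde b_i^{-1}(W_{-i})=b_i^{-1}k_i^{-1}(W_{-i})$. Since $k_i$ preserves $W$ and is near the identity, $k_i^{-1}(W_{\pm i})\subseteq W\cap\{\psi_{\pm i}=1\}$. So we may take the first summand as the variation of $Y_i$, and the push-forward of the second by $b_i$ as the variation of $Y_{-i}$. All these operations are smooth tame.
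\end{proof}

\begin{proposition}\label{P:crit}
If $f$ is regular, then the map $(g_1,g_2)\mapsto[g_1,f_1][g_2,f_2]$ from $\Diff^\infty_c(M)^2$ to $\Diff^\infty_c(M)$ has a smooth local right inverse at the identity.
\end{proposition}

\begin{proof}
Regularity is unaffected by inverting $f_1$, and $[k,f_1^{-1}]^{-1}=[f_1^{-1}kf_1,f_1]$. So it suffices to solve $g=[k_1,f_1]^{-1}[k_2,f_2]$. The group $\Diff^\infty_c(M)^2$ acts on triples of diffeomorphisms by
$$
(k_1,k_2)\cdot(b_1,b_2,g):=\bigl(k_1b_1k_1^{-1},\,k_2b_2k_2^{-1},\,[k_1,b_1]\,g\,[k_2,b_2]^{-1}\bigr).
$$
Starting from $(f_1,f_2,g)$, we have to make the last entry trivial. We first move its support into $\bar V$.

\emph{Step $j$} applies to a triple with $\supp g\subseteq M_j$. Suppose first that $c_j=\pm1$. Write $g=\Exp Y$, and put $g'':=\Exp(\chi_jY)$ and $g':=g(g'')^{-1}$. Then $\supp g''\subseteq M_{j-1}$ and $\supp g'\subseteq g''(A_j)$. We act by $(k_1,\id)$, where
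\begin{align*}
k_1&:=(g')^{-1},&\phi&:=(g')^{-1}b_1&&\text{if }c_j=1,\\
k_1&:=b_1^{-1}g'b_1,&\phi&:=b_1^{-1}&&\text{if }c_j=-1.
\end{align*}
In both cases the last entry becomes $\phi g'\phi^{-1}g''$. Call the step \emph{allowed} if $g$ lies in the image of the chart, $\chi_jY$ lies in its domain, and $\phi(g''(A_j))\subseteq\inn M_{j-1}$. These conditions are open, and they ensure that the new last entry is supported in $M_{j-1}$. If $c_j=\pm2$ we do the same, using the symmetry $(b_1,b_2,g)\leftrightarrow(b_2,b_1,g^{-1})$ of the action.

By \eqref{E:A}, step $j$ is allowed and changes nothing if $b=f$, $\supp g\subseteq V_{j-1}$, and $g$ lies in the image of the chart. Now, given $g$ in the image of the chart, choose $J$ with $\supp g\subseteq V_J$ and apply the steps $J,J-1,\dotsc,1$ to $(f_1,f_2,g)$. Neither the outcome nor whether all steps are allowed depends on $J$. Along a smooth curve one can locally use a single $J$. Hence the $g$ for which all steps are allowed form a $c^\infty$-open neighborhood of the identity. On this neighborhood the accumulated element of $\Diff^\infty_c(M)^2$ depends smoothly on $g$, and it is trivial for $g=\id$.

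The resulting triple $(b_1,b_2,\tilde g)$ has $\supp\tilde g\subseteq\bar V\subseteq W$. For $k_i\in\Diff_W$ the commutator $[k_i,b_i]$ depends only on $b_i|_W$. So, after shrinking the neighborhood, we may cut off $b_if_i^{-1}$ in the chart outside a large compact set and apply Lemma~\ref{L:NM}. This makes the last entry trivial.
\end{proof}

\section{Marked paths}\label{S:marked}

This section and the next take place in an arbitrary chart $\R^n\subseteq M$. Put $d:=n+n^2$ and $m:=3d$. Fix an even integer $\ell_1$, sufficiently large in terms of $n$ alone, and set
$$
\ell_{k+1}:=\ell_k^5,\qquad Q:=\ell_1^9,\qquad\varepsilon:=\ell_1^{-8}.
$$
Call a diffeomorphism $\phi$ of $M$ \emph{small} if, for all integers $|\nu|\leq2Q$, the map $\phi^\nu-\id$ and its first two derivatives have norm less than $\varepsilon$ on $\bar B_5$. For $y\in\bar B_4$ the vector $\phi^\nu(\phi y)-\phi^\nu(y)$ then differs from $\phi y-y$ by at most $\varepsilon|\phi y-y|$. Summing over $\nu$, we see that
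\begin{equation}\label{E:per}
\phi^\nu y=y\ \text{ with }\ 0<|\nu|\leq2Q\quad\text{implies}\quad\phi y=y.
\end{equation}

Let $f_1,f_2$ be small, with finitely many fixed points in $\bar B_5$. A \emph{perturbation} of $f=(f_1,f_2)$ will always be a pair $(f_1,hf_2h^{-1})$, with $h$ supported in $\bar B_4$ and close to the identity. Its size is the distance from $h$ to the identity.

\begin{lemma}\label{L:gp}
After an arbitrarily $C^\infty$-small perturbation there are open sets $U_1,U_2$ and a number $\delta_1>0$ such that the following holds for $i=1,2$, all $y\in\bar B_2$, and all nearby pairs. At most one of the $2Q$ points $f_i^\nu y$, $0<|\nu|\leq Q$, lies in $U_{3-i}$. If $y\notin U_i$, these points are more than $2\delta_1$ apart.
\end{lemma}

\begin{proof}
Let $E_i$ be the set of fixed points of $f_i$ in $\bar B_3$. We can arrange that $f_i^\nu(E_{3-i})\cap E_{3-i}=\emptyset$ for $0<|\nu|\leq2Q$. Indeed, for $i=1$ we have to avoid finitely many equations $f_1^\nu(hp)=hp'$, where $p,p'\in B_4$ are fixed points of the original $f_2$. Each is a closed condition on $h$. If $p\neq p'$ it is destroyed by moving $hp'$. If $p=p'$ it confines $hp$ to a finite set, by \eqref{E:per}. For $i=2$ use $h^{-1}$ in the same way. Now let $U_i$ be a small neighborhood of $E_i$, and use \eqref{E:per} and compactness.
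\end{proof}

Assume that this perturbation has been made, and fix $r\geq3$. All further pairs will lie in a fixed $C^r$-bounded neighborhood of $f$, consisting of small pairs for which Lemma~\ref{L:gp} holds. Constants $C$ may depend on $r$ and on this neighborhood. We remain free to decrease $\delta_1$.

From now on a \emph{word of length $\ell$} is a sequence of $\ell$ \emph{syllables} $f_i^\nu$ with $0<|\nu|\leq Q$; we make no cancellations. We use the same symbol for a word and for the diffeomorphism it defines. If $\beta_j$ is the initial segment of length $j$, the \emph{path} of the word from $x$ has the vertices $x_j:=\beta_j(x)$, $0\leq j\leq\ell$. A vertex $x_j$ with $0<j<\ell$ is a \emph{corner} if the two adjacent syllables are powers of different generators. A finite list of paths is \emph{$\delta$-marked} if each path has a corner, its \emph{mark}, at distance at least $\delta$ from every other vertex of every path in the list. Here vertices are distinguished by their indices.

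Replacing $f_2$ by $hf_2h^{-1}$ inserts $h^{\pm1}$ into a word at every corner, and possibly at its ends. For $Z\in\X_{\bar B_4}$ let $w^t$ be the word $w$ evaluated on the pair perturbed by $h=\exp(tZ)$. Then
\begin{equation}\label{E:var}
\dot wZ:=\frac d{dt}\Big|_{t=0}w^{-1}w^t=\sum_j\epsilon_j\,\beta_j^*Z,
\end{equation}
where $\epsilon_j\in\{0,\pm1\}$, and $\epsilon_j\neq0$ at corners.

Give $\X_{\bar B_4}$ the Sobolev norm of order $r+n+1$. Suppose that the paths of $w_1,\dotsc,w_q$ from $x$, where $q\leq m$, lie in $B_3$ and are $\Lambda^{-1}$-marked, $\Lambda\geq2$. Suppose also that $D\beta(x)^{\pm1}$ and $D^2\beta(x)$ are bounded by $\Lambda$ for all initial segments $\beta$. A field supported within $\Lambda^{-1}/2$ of one mark contributes near $x$ to just one term of one of the sums \eqref{E:var}. Cutting off affine fields at the marks, we conclude that
\begin{equation}\label{E:control}
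Z\mapsto\bigl(j^1_x(\dot w_aZ)\bigr)_{a\leq q}\quad\text{has a linear right inverse of norm at most }\Lambda^C.
\end{equation}
The next lemma lets us use this freedom at many points at once.

\begin{lemma}\label{L:gauss}
Let $L_1,\dotsc,L_J\colon\X_{\bar B_4}\to\R^q$ be linear maps with linear right inverses of norm at most $\Lambda$, let $v_1,\dotsc,v_J\in\R^q$, and let $\kappa>0$. If $J(C\Lambda\kappa)^q<1$, for a suitable $C=C(n,r)$, then there is $Z\in\X_{\bar B_4}$ with $\|Z\|_{C^r}\leq1$ and $|v_j+L_jZ|>\kappa$ for all $j$.
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in the finite dimensional space spanned by the images of the right inverses. On $B_4$ the inclusion $H^{r+n+1}\to H^{r+(n+1)/2}$ is Hilbert--Schmidt, and the latter space embeds in $C^r$. So the expectation of $\|G\|_{C^r}$ is at most some $C'(n,r)$. Thus $Z:=G/(2C')$ has $\|Z\|_{C^r}\leq1$ with probability at least $1/2$. The covariance matrix of $L_jG$ is at least $\Lambda^{-2}$ times the identity. Hence $|v_j+L_jZ|\leq\kappa$ has probability at most $(4C'\Lambda\kappa)^q$. Take $C=8C'$.
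\end{proof}

\begin{lemma}\label{L:sep}
There is $C_0\geq1$ with the following property. Let $\delta_1$ be sufficiently small and put $\delta_{k+1}:=(\delta_ke^{-\ell_{k+1}})^{C_0}$. For every $k_*$ there is a perturbation of $C^r$-size at most $\delta_1$ after which the following holds for all $k<k_*$.
\begin{enumerate}
\item[$(S_k)$] If four paths in $\bar B_2$, of length at most $\ell_{k+1}$ and with a common starting point, are $\delta_k/2$-marked, then they do not all end in one ball of radius $\delta_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We perturb once for each $k=1,\dotsc,k_*-1$. At stage $k$ put $\lambda:=\delta_ke^{-\ell_{k+1}}$, and consider words of length at most $\ell_{k+1}$ and paths in $B_3$. The following quantities are at most $\lambda^{-C_1}$, with $C_1\geq1$ independent of $k$ and $\delta_1$: the number of quadruples of words; the first two derivatives of $(t,x)\mapsto w^t(x)$ when $\|Z\|_{C^r}\leq1$; and the factor by which errors in the starting point or in the syllables can grow along a path. By \eqref{E:control}, the same bound holds for a right inverse of the linear map
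$$
Z\mapsto\Phi'(0),\qquad\Phi(t):=\bigl(w_a^t(x)-w_4^t(x)\bigr)_{a=1,2,3}\in\R^{3n},
$$
whenever the paths of $w_1,\dotsc,w_4$ from $x$ are $\delta_k/4$-marked. Put $\tau:=\lambda^{100C_1}$ and $C_0:=200C_1$. Then $\delta_{k+1}=\tau^2$, and the bound is $\tau^{-0.01}$.

Take a $\tau^2$-net in $\bar B_2$ with at most $C\tau^{-2n}$ points. List all quadruples of paths with a common starting point in the net which, for the current pair, lie in $B_{5/2}$ and are $\delta_k/4$-marked. Apply Lemma~\ref{L:gauss} to this list, with the vectors $\Phi(0)/\tau$ and with $\kappa=\tau^{3/4}$. This is possible because
$$
C\tau^{-2n-0.01}\bigl(C\tau^{0.74}\bigr)^{3n}<1
$$
for small $\delta_1$. By Taylor's formula, the resulting $Z$ gives
$$
|\Phi(\tau)|\geq\tau^{7/4}-O(\tau^{1.99})
$$
for every listed quadruple. We perturb by $\exp(\tau Z)$.

The parameters $\tau$ of all later stages add up to less than the present $\tau^2$. In particular the total perturbation has $C^r$-size at most $\delta_1$. Now consider a quadruple as in $(S_k)$ for the final pair, and move its starting point to the nearest net point. If we also return to the pair before stage $k$, the vertices move by $O(\tau^{0.99})$ in all, so we get a listed quadruple. If we return instead to the pair just after stage $k$, they move by $O(\tau^{1.99})$. Hence two of the original endpoints are at distance at least $\tau^{7/4}/2>2\delta_{k+1}$.
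\end{proof}

For fixed $\delta_1$, the recursion and $\ell_k/\ell_{k+1}\to0$ give
\begin{equation}\label{E:delta}
\log(1/\delta_k)=O(\ell_k).
\end{equation}

\section{Almost closed paths}\label{S:loops}

We keep the pair and the numbers $\delta_k$ of Lemma~\ref{L:sep}, and fix $x\in\bar B_1$. We shall construct random words which almost fix $x$, and whose paths nevertheless rarely come very close to themselves. Put
$$
\varrho_1:=\tfrac12,\quad\varrho_{k+1}:=e^{-\ell_k^2},\qquad
\theta_1:=2/\ell_1,\quad\theta_{k+1}:=\theta_k+101/\ell_k.
$$
Since $\ell_1$ is large, $\varrho_{k+1}\leq\varrho_k/2$ and $\theta_k\leq1/(100m)$ for all $k$.

For a finite set $Y$, call a vertex $x_j$, $j\geq1$, of a path \emph{$(\delta,Y)$-bad} if it is not a corner, or if its distance from $Y\cup\{x_0,\dotsc,x_{j-1}\}$ is less than $\delta$. We look for probability measures $\mu_k$ on the words of length $\ell_k$, invariant under inversion, with the following two properties.
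\begin{enumerate}
\item[$(I_k)$] Every word $a$ in the support of $\mu_k$ satisfies $|a-\id|\leq\varrho_k\ell_k^{-5}$ and $\|Da-1\|\leq\ell_k^{-5}$ on $B(x,\varrho_k)$. Its paths from points of this ball lie in $B_2$.
\item[$(II_k)$] Let $y\in B(x,\varrho_k)$ and $|Y|\leq\ell_k^6$. With probability at least $1-\ell_k^{-2}$, the path from $y$ has at most $\theta_k\ell_k$ vertices which are $(\delta_k,Y)$-bad.
\end{enumerate}
Given such a measure, let $\hat\mu_k$ be the law of a concatenation of $\ell_k^4$ independent $\mu_k$-words, which we call \emph{blocks}. By $(I_k)$, a product of at most $\ell_k^4$ blocks moves the points of $B(x,\varrho_k/2)$ by at most $\varrho_k/\ell_k$. Its paths from these points lie in $B_2$, and along them all products of consecutive blocks have derivative within $2/\ell_k$ of the identity.

\begin{lemma}\label{L:marks}
Let $\mu_k$ be as above and write $\ell:=\ell_k$. Consider the paths of $q\leq m$ independent $\hat\mu_k$-words from a point $y\in B(x,\varrho_k/2)$. With probability at least $1-e^{-\ell^3}$ both of the following hold. Each path has at most $\theta_k\ell^5+\ell^4$ vertices which are $(\delta_k,\emptyset)$-bad. For every $t$ with $100\ell^4\leq t\leq\ell^5$, the paths truncated at length $t$ are $\delta_k/2$-marked.
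\end{lemma}

\begin{proof}
Reveal the blocks one at a time, path after path. Call a vertex bad if, within its block, it is $(\delta_k,Y)$-bad for the set $Y$ consisting of $y$ and the vertices of all previous blocks. This set has at most $m\ell^5+1\leq\ell^6$ elements. Say that a block fails if it has more than $\theta_k\ell$ bad vertices. Given the past, this has probability at most $\ell^{-2}$. So the probability that $\ell^3$ or more blocks fail is at most
$$
\binom{m\ell^4}{\ell^3}\ell^{-2\ell^3}\leq(em/\ell)^{\ell^3}\leq e^{-\ell^3}.
$$

Suppose that fewer blocks fail. The first assertion follows at once. The truncated paths have altogether at most $q\theta_k(t+\ell)+\ell^4\leq3t/100$ bad vertices. The other vertices of positive index, which we call good, are at distance at least $\delta_k$ from $y$ and from each other. Each bad vertex is therefore at distance less than $\delta_k/2$ from at most one good vertex. Discard the bad vertices and these good ones, at most $6t/100$ in all. Each path retains a vertex of index strictly between $0$ and $t$, and this vertex is a mark.
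\end{proof}

\begin{lemma}\label{L:mu}
Measures $\mu_k$ with the stated properties exist for all $k\leq k_*$.
\end{lemma}

\begin{proof}
Let $\mu_1$ be the uniform measure on the words of length $\ell_1$ in which the two generators alternate. Then $(I_1)$ follows from smallness. For $(II_1)$ we condition on the first generator and use Lemma~\ref{L:gp}. Given the past, a step by a power of $f_i$ lands in $U_{3-i}$ with probability at most $1/(2Q)$. If it does not, the next step lands within $\delta_1$ of any given point with probability at most $1/(2Q)$. So, except with probability $\ell_1(1+\ell_1+\ell_1^6)/(2Q)\leq\ell_1^{-2}$, only $x_1$ and $x_{\ell_1}$ can be bad.

Suppose that $\mu_k$ is given, $k<k_*$, and write $\ell:=\ell_k$ and $\varrho:=\varrho_{k+1}$. Let $\mathcal E$ be the event that the $1$-jets at $x$ of both $w$ and $w^{-1}$ are within $\varrho^2$ of that of the identity. We will let $\mu_{k+1}$ be $\hat\mu_k$ conditioned on $\mathcal E$. This measure is invariant under inversion.

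We first bound $\hat\mu_k(\mathcal E)$ from below. By smallness, the second derivative of a block is at most $8^\ell$. So the second derivative of a product of at most $\ell^4$ blocks is at most $8\ell^48^\ell\leq9^\ell$ on $B(x,\varrho_k/2)$. Let $u,v$ be independent products of $\ell^4/2$ independent blocks. Then $v^{-1}u$ has law $\hat\mu_k$. The $1$-jets of $u$ and $v$ at $x$ lie in a unit ball of $\R^d$. Divide this ball into at most $C(n)\varrho^{-3d}$ cells of diameter at most $\varrho^3$. If both jets lie in the same cell, then $v^{-1}u\in\mathcal E$, by the bound on second derivatives. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:return}
\hat\mu_k(\mathcal E)\geq C(n)^{-1}e^{-3d\ell^2}\geq e^{-\ell^3/5}.
\end{equation}

For $w\in\mathcal E$ we have, on $B(x,\varrho)$,
$$
\|Dw-1\|\leq\varrho^2+9^\ell\varrho\leq\ell^{-25}/2,\qquad
|w-\id|\leq\varrho^2+\varrho\ell^{-25}/2\leq\varrho\ell^{-25}.
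$$
This proves $(I_{k+1})$.

Now let $y\in B(x,\varrho)$ and $t\geq100\ell^4$. By Lemma~\ref{L:marks} and $(S_k)$, four independent $\hat\mu_k$-paths from $y$ have their $t$-th vertices in a given ball of radius $\delta_{k+1}$ with probability at most $e^{-\ell^3}$. For a single path the probability is therefore at most $e^{-\ell^3/4}$. Let $|Y|\leq\ell_{k+1}^6=\ell^{30}$. Sum over $t$ and over the points of $Y$, and use the first assertion of Lemma~\ref{L:marks}. Except with $\hat\mu_k$-probability $e^{-\ell^3}+\ell^{35}e^{-\ell^3/4}$, the number of $(\delta_{k+1},Y)$-bad vertices is at most
$$
\theta_k\ell^5+\ell^4+100\ell^4=\theta_{k+1}\ell_{k+1}.
$$
By \eqref{E:return}, the exceptional set has $\mu_{k+1}$-measure at most $2\ell^{35}e^{-\ell^3/20}\leq\ell_{k+1}^{-2}$. This proves $(II_{k+1})$.
\end{proof}

The largeness of $\ell_1$ required in these two proofs depends only on $n$. Higher derivatives of $f$ enter only through the numbers $\delta_k$ and in the next proposition, where $k$ is at our disposal.

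\begin{proposition}\label{P:loops}
Let $f_1,f_2$ be small, with finitely many fixed points in $\bar B_5$. Let $r\geq3$ and $\eta>0$. There is a constant $C$ such that, for arbitrarily large $\ell$, some perturbation of $C^r$-size less than $\eta$ has the following property, where
$$
\Lambda:=e^{C\ell},\qquad\tau:=e^{-\ell^2}.
$$
For every $x\in\bar B_1$ there are words $w_1,\dotsc,w_m$ such that:
\begin{enumerate}[(a)]
\item their paths from $x$ lie in $B_2$ and are $\Lambda^{-1}$-marked;
\item the $(r-1)$-jets of $w_a^{\pm1}$ at $x$ are within $\tau$ of that of the identity;
\item if $\beta$ is an initial segment of some $w_a^{\pm1}$ and $\|Z\|_{C^r}\leq1$, then $D\beta^t(y)^{-1}$ and the derivatives of order at most $r$ of $(t,y)\mapsto\beta^t(y)$ are bounded by $\Lambda$ for $|t|\leq\tau$ and $|y-x|\leq\Lambda^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:gp}, fix a small $\delta_1$, and apply Lemmas~\ref{L:sep} and~\ref{L:mu} with a large $k=k_*$. Put $\ell:=\ell_k$. By \eqref{E:delta} and the definition of $\varrho_k$, both $\delta_k^{-1}$ and $\varrho_k^{-1}$ are $e^{O(\ell)}$.

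A block, or an initial segment of one, has at most $\ell$ syllables. So it satisfies the bounds in (c), with a constant $e^{O(\ell)}$, on all of $B(x,\varrho_k)$. In particular, for $|t|\leq\tau$ it changes by at most $e^{O(\ell)}\tau$ in $C^1$. For large $\ell$, products of at most $\ell^4$ perturbed blocks therefore still map $B(x,\varrho_k/2)$ into $B(x,\varrho_k)$. Along the way, the first derivatives of all products of consecutive blocks, and their inverses, are bounded by $2$. By the chain rule, the derivatives of order at most $r$ of such a product are bounded by a fixed polynomial in the number of blocks and in the bounds for a single block. Thus (c) holds for all words in the support of $\hat\mu_k$.

Repeat the proof of \eqref{E:return} with $(r-1)$-jets and cells of diameter $\tau^2$. There are $e^{O(\ell^2)}$ cells. Hence $m$ independent $\hat\mu_k$-words all satisfy (b) with probability at least $e^{-O(\ell^2)}$. By Lemma~\ref{L:marks}, they violate (a) with probability at most $e^{-\ell^3}$. For large $\ell$ some choice satisfies both.
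\end{proof}

\section{Density of regular pairs}\label{S:dense}

In the next two lemmas $f_1,f_2$ are small in a given chart, with finitely many fixed points in $\bar B_5$. We apply Proposition~\ref{P:loops} with arbitrary $r$ and $\eta$, and let $\ell\to\infty$. Then every fixed power of $\Lambda$ is $\tau^{-o(1)}$.

Diffeomorphisms act on the frame bundle of $M$. Over the chart this bundle is $\R^n\times\GL_n(\R)\subseteq\R^d$, and the action is $w(y,A)=(w(y),Dw(y)A)$.

\begin{lemma}\label{L:closer}
Let $S\subseteq\bar B_1\times\GL_n(\R)$ be compact and let $p_0\in\R^d\setminus S$. After an arbitrarily $C^\infty$-small perturbation, every $p\in S$ is moved strictly closer to $p_0$ by some word.
\end{lemma}

\begin{proof}
Put $F(p):=|p-p_0|^2$, so that $dF\neq0$ on $S$. Take a $\tau^2$-net in $S$ with $O(\tau^{-2d})$ points. For a net point $p=(x,A)$ take the words $w_a$ of Proposition~\ref{P:loops} at $x$, and put
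$$
\Phi_p(t):=\bigl(F(w_a^tp)-F(p)\bigr)_{a\leq m}\in\R^m.
$$
The $a$-th component of $\Phi_p'(0)$ is $d(F\circ w_a)_p$ applied to $(U(x),DU(x)A)$, where $U=\dot w_aZ$. By (b), this covector differs from $dF_p$ by $O(\tau)$. So by (a), (c) and \eqref{E:control}, the map $Z\mapsto\Phi_p'(0)$ has a right inverse of norm $\tau^{-o(1)}$. Since $m=3d$ and $\tau^{-2d}(\tau^{3/4-o(1)})^{3d}\to0$, Lemma~\ref{L:gauss} applies with $\kappa=\tau^{3/4}$. By (c) and Taylor's formula, it gives $Z$ with
$$
|\Phi_p(\tau)|\geq\tau^{7/4}-\tau^{2-o(1)}
$$
at every net point. We perturb by $\exp(\tau Z)$.

Let $p\in S$ be arbitrary. By (c), one of the perturbed words $w=w_a^\tau$ belonging to the nearest net point satisfies
\begin{equation}\label{E:first}
|F(wp)-F(p)|\geq\tau^{7/4}/m.
\end{equation}
Regard $w$ as a map on frames. By (b) and (c), both $v:=wp-p$ and $Dw(p)-1$ have norm at most $\tau^{1-o(1)}$. The second derivatives of $w^{-1}$ on the segment from $p$ to $wp$ are at most $\tau^{-o(1)}$. Expanding $w^{-1}$ at $wp$ gives $|w^{-1}p-(p-v)|\leq\tau^{2-o(1)}$, whence
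\begin{equation}\label{E:second}
|F(wp)+F(w^{-1}p)-2F(p)|\leq\tau^{2-o(1)}.
\end{equation}
By \eqref{E:first} and \eqref{E:second}, one of $F(wp)$ and $F(w^{-1}p)$ is less than $F(p)$.
\end{proof}

\begin{lemma}\label{L:kill}
After an arbitrarily $C^\infty$-small perturbation, every invariant continuous linear functional on $\X_c(M)$ vanishes near $0\in\R^n$.
\end{lemma}

\begin{proof}
Take the words $w_a$ at $x=0$, and note that $m\geq2n+1$. Let $\alpha_1,\dotsc,\alpha_{2n+1}$ be the translations by $\tau$ and by $\sqrt2\,\tau$ along the $n$ coordinate axes, and the dilation by $1+\tau$. Put $\varrho:=\tau^{1/r}$. By (b), (c) and Taylor's formula,
$$
|D^j(w_a^{-1}\alpha_a-\id)|\leq\tau^{-o(1)}\varrho^{r-j}\quad\text{on }B_{2\varrho},\qquad 0\leq j<r.
$$
Cutting off at scale $\varrho$ gives diffeomorphisms $\phi_a$ which are supported in $B_{2\varrho}$, equal $w_a^{-1}\alpha_a$ on $B_\varrho$, and are within $\tau^{-o(1)}\varrho$ of the identity in $C^{r-1}$.

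Let $\beta_a$ be the initial segment of $w_a$ which ends at its mark. Let $\epsilon_a=\pm1$ be the exponent with which a perturbation $h$ is inserted there. Put
$$
h:=\prod_{a\leq2n+1}\beta_a\phi_a^{\epsilon_a}\beta_a^{-1}.
$$
By (c), $h$ is within $\tau^{-o(1)}\varrho$ of the identity in $C^{r-1}$. Its factors are supported within $2\Lambda\varrho$ of the respective marks, and this is much less than $\Lambda^{-1}$. So by (a), the perturbed path of $w_a$ from a point of $B_\varrho$ meets $\supp h$ only at the index of its mark. On $B_\varrho$ the perturbed word therefore equals $w_a\phi_a=\alpha_a$.

Let $u$ be a functional invariant under the perturbed pair, and let $Y$ be supported in $B_{\varrho/2}$. Every number in the dense subset $(\mathbb Z+\sqrt2\,\mathbb Z)\tau\cap[-\tau,\tau]$ of $[-\tau,\tau]$ can be reached from $0$ by steps $\pm\tau$ and $\pm\sqrt2\,\tau$ without leaving $[-3\tau,3\tau]$. By continuity, $u$ takes the same value on all small translates of $Y$ along each axis. So on $B_{\varrho/2}$ it is integration against a constant covector. The dilation multiplies this functional by $(1+\tau)^{n+1}$, so the covector is zero.
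\end{proof}

We call a pair \emph{minimal} if all orbits of the group it generates are dense in $M$. The next lemma adapts a standard argument, cf.\ \cite[Theorem~3.1]{BFMS}, to manifolds which need not be compact.

\begin{lemma}\label{L:min}
Let $M$ be connected. If a pair is minimal and satisfies \textup{(R2)}, then the same is true of every nearby pair.
\end{lemma}

\begin{proof}
We saw in Section~\ref{S:lin} that (R1) and (R2) persist. By compactness there is $\rho>0$ with the following property for all nearby pairs. For each $x\in\bar V$ some $\gamma\in\Gamma$ satisfies $\gamma x\in V$ and $\gamma B(x,t)\supseteq B(\gamma x,2t)$ for all $t\leq\rho$. A nonempty invariant open set meets $V$, so by iteration it contains a ball of radius $\rho$ centered in $V$.

For the given pair, minimality and compactness provide finitely many words such that the images of any $x\in\bar V$ under them come within $\rho/2$ of every point of $\bar V$. For nearby pairs they still come within $\rho$. By (R1), every orbit then meets every nonempty invariant open set, which is minimality.
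\end{proof}

Choose charts of $M$ whose balls $B_1$ cover $M$ and whose balls $\bar B_5$ form a locally finite family. The diffeomorphisms which are small in each of these charts form a strongly $C^2$-open neighborhood $\mathcal D$ of the identity.

\begin{proposition}\label{P:dense}
Let $M$ be connected, and let $f_1,f_2\in\mathcal D$ have only isolated fixed points. Every neighborhood of the identity in $\Diff^\infty(M)$ contains an $h$ such that $(f_1,hf_2h^{-1})$ is regular.
\end{proposition}

\begin{proof}
Let $\mathcal H$ be an open neighborhood of the identity, so small that $hf_2h^{-1}\in\mathcal D$ for $h\in\mathcal H$. It is a Baire space \cite[Chapter~2]{Hi}. For a chart, a point $p_0$ and a compact set $S$ as in Lemma~\ref{L:closer}, the conclusion of that lemma is an open condition on $h\in\mathcal H$. By the lemma it is dense. Impose it for all our charts, all rational $p_0$, and a sequence of sets $S$ exhausting $(\bar B_1\times\GL_n(\R))\setminus\{p_0\}$. Some $h\in\mathcal H$ satisfies these countably many conditions.

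For the resulting pair, every closed invariant subset $\Omega$ of the frame bundle is open. Suppose not, and let $p\in\Omega$ be a boundary point, lying over $B_1$ in one of the charts. Choose a rational $p_0\notin\Omega$ so close to $p$ that the closed ball about $p_0$ through $p$ lies in $B_1\times\GL_n(\R)$. A point of $\Omega$ nearest to $p_0$ cannot be moved closer to $p_0$, a contradiction.

So the closure of every orbit of frames is a union of components of the frame bundle. In particular the pair is minimal. Moreover, in the chart of Section~\ref{S:lin}, every frame $(x,1)$ can be moved arbitrarily close to $(0,3\cdot1)$, which gives (R2).

Finally apply Lemma~\ref{L:kill}, with a perturbation so small that we stay in $\mathcal H$ and that Lemma~\ref{L:min} applies. The support of an invariant functional is then a closed invariant proper subset of $M$, hence empty. This is (R3).
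\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main} and~\ref{T:conj}]
We may treat each component of $M$ separately, since compact sets meet only finitely many components and the strong topology is the box topology over them. So let $M$ be connected.

Let $\mathcal N$ be a strongly $C^2$-open neighborhood of zero, so small that every $X\in\mathcal N$ has the following properties. It has length less than one in a fixed complete metric; $\exp(X)\in\mathcal D$; and $\|D\exp(tX)-1\|<1/2$ on $\bar B_1$, in each of our charts, for $|t|\leq1$. The first property makes $X$ complete and $\exp\colon\mathcal N\to\Diff^\infty(M)$ continuous. The last gives $|X(\exp(tX)y)-X(y)|\leq|X(y)|/2$, so the fixed points of $\exp(X)$ are exactly the zeros of $X$.

Let $\mathcal G$ be the set of $(X_1,X_2)\in\mathcal N\times\mathcal N$ for which $(\exp(X_1),\exp(X_2))$ is regular. It is open by Proposition~\ref{P:lin}. For its members, $K$ has a smooth local right inverse by Proposition~\ref{P:crit}. Since $\exp(h_*X_2)=h\exp(X_2)h^{-1}$, Proposition~\ref{P:dense} gives Theorem~\ref{T:conj}. Vector fields with nondegenerate zeros are dense by transversality, and $h\mapsto h_*X_2$ is continuous. Hence $\mathcal G$ is dense in $\mathcal N\times\mathcal N$.
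\end{proof}

\section{An open set of exceptions}\label{S:no}

\begin{proof}[Proof of Theorem~\ref{T:no}]
We use a Schottky configuration and a variant of the Poincar\'e series. Let $a,b$ range over $\{\pm1,\dotsc,\pm N\}$, and choose distinct points $p_0$ and $p_a$ in a chart $\R^n$. Take a compactly supported vector field on $\R^n$ with a hyperbolic source and a hyperbolic sink joined by a trajectory. Since $n\geq2$, the group $\Diff^\infty_c(\R^n)$ is transitive on tuples of distinct points. So this field has conjugates $X_i$ with sink $p_i$ and source $p_{-i}$, such that all the other chosen points lie in both basins.

Choose small disjoint closed balls $D_0$ and $D_a$ about the points, and multiply the $X_i$ by a large constant. Then the maps $f_{\pm i}:=\exp(\pm X_i)$ have the following property:
\begin{equation}\label{E:pp}
f_a\text{ maps }D_0\cup\bigcup_{b\neq-a}D_b\text{ into }\inn D_a,\text{ with }\|Df_a\|<1/2\text{ there.}
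\end{equation}
Conjugating by a homothety makes the $X_i$ as $C^0$-small as we like, and preserves \eqref{E:pp} for the rescaled balls. Since \eqref{E:pp} is a $C^1$-open condition, it suffices to show that it prevents \eqref{E:DK} from being onto.

On the Banach space $\bigoplus_aC^s(D_a,\R^n)$ define $(\mathcal LY)_b:=\sum_{a\neq-b}f_a^*Y_a|_{D_b}$. The chain rule gives
$$
\|\mathcal LY\|_{C^s}\leq C2^{-s}\|Y\|_{C^s}+C_s\|Y\|_{C^{s-1}},
$$
with $C$ independent of $s$. For large $s$ we get $\|Y\|_{C^s}\leq2\|(1-\mathcal L)Y\|_{C^s}+2C_s\|Y\|_{C^{s-1}}$. The inclusion $C^s\to C^{s-1}$ is compact, so $1-\mathcal L$ has closed range and finite dimensional kernel. The range of its transpose therefore has finite codimension.

For a functional $u$ write $(f_*u)(Y):=u(f^*Y)$. The covector valued measures on $D_0$ form an infinite dimensional space. So for some nonzero such measure $\nu$, the tuple $((f_a)_*\nu)_a$ lies in the range of the transpose. This means that there are continuous functionals $u_a$ on $C^s(D_a,\R^n)$ with
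$$
u_a=(f_a)_*\Bigl(\nu+\sum_{b\neq-a}u_b\Bigr).
$$
Regard $u:=\nu+\sum_bu_b$ as a functional on $\X_c(M)$. It is nonzero, since it equals $\nu$ near $D_0$. The equations say that $u_a=(f_a)_*(u-u_{-a})$ for all $a$. Using them for $a$ and for $-a$, we obtain
$$
(f_a)_*u=(f_a)_*(u-u_{-a})+(f_a)_*u_{-a}=u_a+(u-u_a)=u.
$$
Thus $u$ annihilates the image of \eqref{E:DK}, which is therefore not onto.
\end{proof}

\end{document}
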